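\documentclass[aps,prl,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title{A zero--one--infinity law for the extensive eigenvalues of the $\pm J$ Edwards--Anderson spin-glass model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simulations of the four-dimensional $\pm J$ Edwards--Anderson model indicate that the second eigenvalue of the susceptibility matrix is extensive. We prove that, in large windows of the periodic system, a second extensive eigenvalue forces infinitely many, the $k$th being at least $e^{-ck}$ times the window volume. This holds in every dimension $d\ge2$ and at every positive temperature, with no perturbation of the Hamiltonian. For the matrix of the whole system, a finite number of extensive eigenvalues forces the states to have equal bond energies wherever they are magnetized, as in the droplet and sponge pictures. A gauge-invariant test based on the two leading eigenmodes is also given.
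\end{abstract}
\maketitle

The ordering pattern of a spin glass changes from sample to sample and cannot be guessed in advance. The spectrum of the susceptibility matrix avoids this difficulty, since an \textit{extensive} eigenvalue, one proportional to the volume, detects order of any shape.

Sinova et al.~\cite{Sinova} argued that the droplet picture~\cite{DP} gives one extensive eigenvalue and replica symmetry breaking (RSB)~\cite{RSB} gives several. They suggested, without proof, that the number of such eigenvalues equals the number of pairs of states. Hukushima and Iba~\cite{HI} simulated the four-dimensional $\pm J$ Edwards--Anderson (EA) model with up to $10^4$ spins and found evidence that the second eigenvalue is extensive. Correale et al.~\cite{CMM} reached the same conclusion for Gaussian couplings. How many eigenvalues are extensive was left open.

The closest rigorous results concern states and bond overlaps. Newman and Stein~\cite{NS09} excluded nontrivial finite mixtures of incongruent pure states. Arguin and Damron~\cite{AD}, using a theorem of Arguin and Chatterjee~\cite{AC}, proved for continuous couplings that the bond-overlap structure is either a single vector or infinite dimensional; see also~\cite{NRS}. These results do not control the susceptibility matrix. Infinitely many magnetization profiles can span a finite-dimensional space, as they do in a vector ferromagnet, and a change of couplings acts on bond variables rather than on single spins.

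In this letter we determine the possible numbers of extensive eigenvalues in the model simulated in~\cite{HI}, and we bound all of them from below. From~\cite{NS09,AD,AC} we borrow the idea of confronting translation invariance with local changes of the couplings. The new ingredients are a rigidity property of $\pm J$ magnetizations and a counting argument that turns it into a spectral bound. We do not prove that the second eigenvalue is extensive in four dimensions, which would settle the RSB question.

We first fix the model. On the periodic hypercubic lattice with $N=L^d$ sites, $d\ge2$, let
\begin{equation}
H=-\sum_e J_e\sigma_e ,\qquad \sigma_e=\sigma_x\sigma_y\ \text{ for } e=xy ,
\end{equation}
with independent fair signs $J_e=\pm1$, and fix $0<\beta<\infty$. Since $\langle\sigma_x\rangle=0$, the susceptibility matrix is $C_{xy}=\langle\sigma_x\sigma_y\rangle$.

The limit $L\to\infty$ can be observed in two ways. The \textit{window limit} is the limit in law of the couplings and the Gibbs measure near the origin, that is, the periodic metastate on $\Z^d$~\cite{AW}. For the \textit{full limit} we choose independent uniformly random bonds of the finite lattice, indexed by $\Z$. We then take the limit in law of their couplings and of the Gibbs measure of their end spins (cf.~\cite{Panchenko}). The graph is in this case a row of disjoint bonds, and translations shift the index. Both limits exist along subsequences by compactness, and our results hold for every limit point. Each gives a random pair $X=(J,\Gamma)$ with translation-invariant law, where $\Gamma$ is a probability measure on spin configurations.

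For a finite set $S$ of bonds and any probability measure $\alpha$, put
\begin{equation}
u_S=e^{-2\beta\sum_{e\in S}J_e\sigma_e},\quad Z_\alpha(S)=\alpha(u_S),\quad \alpha^S=\frac{u_S\,\alpha}{Z_\alpha(S)} .
\end{equation}
Reversing the couplings in $S$, which we call a \textit{flip}, turns $X$ into $X^S=(J^S,\Gamma^S)$. This map is continuous and preserves the law in finite volume, so $X^S$ has the law of $X$.

An overbar denotes the limiting average over translations in boxes $\Lambda_R$, $R\to\infty$, and also over the bonds of a unit cell where relevant. The ergodic theorem provides these limits. For a finite set $A$ of sites let $\sigma_A=\prod_{x\in A}\sigma_x$, and define the overlap kernel
\begin{equation}
q_A(\sigma,\tau)=\overline{\sigma_{x+A}\,\tau_{x+A}} .
\end{equation}
It is a positive operator on $L^2(\Gamma)$ with trace at most one. Write $q$ when $A$ is one site, and let $\lambda_1\ge\lambda_2\ge\cdots$ be the eigenvalues of $q$.

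The $\lambda_k$ are the extensive eigenvalues per site. Indeed, by the primal--dual relation~\cite{HI}, an $n\times n$ principal submatrix of $C/n$ has the same nonzero eigenvalues as the overlap kernel of those $n$ sites, and these kernels converge in Hilbert--Schmidt norm. In the window limit $\lambda_k$ is therefore the limit of $\lambda_k(C_\Lambda)/|\Lambda|$, where $C_\Lambda$ is the restriction to a growing box. In the full limit $\lambda_k$ has the limiting law of $\lambda_k(C)/N$. This is because the overlap on $n$ random sites differs from the total overlap by at most $n^{-1/2}$ in root mean square, uniformly in $L$. For the same reason the two ends of the bonds give the same kernel $q$.

Let $\mathcal S$ be the $\sigma$-field generated by the ranges of all the $q_A$. We call the conditional measures $\alpha=\Gamma(\,\cdot\,|\mathcal S)$ \textit{states} and denote their distribution by $w$. They are the valleys that overlaps can resolve, and we do not assume that there are countably many. Let $m_\alpha(x)=\alpha(\sigma_x)$. A state is \textit{magnetized} if $\overline{m_\alpha^2}>0$. It is \textit{magnetized on the bond} $xy$ if $m_\alpha(x)$ and $m_\alpha(y)$ are not both zero. Statements about states are meant for $w$-almost every state.

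\medskip\noindent\textbf{Theorem 1.} \textit{In the window limit, almost surely one of the following holds.}

(i) \textit{$\lambda_1=0$, and no state is magnetized.}

(ii) \textit{$\lambda_1>0=\lambda_2$, and the magnetized states form one pair related by global spin reversal.}

(iii) \textit{There is a finite, sample-dependent $c$ such that
\begin{equation}
\lambda_k\ge e^{-ck}\quad\text{for all }k\ge1 ,
\label{eq:main}
\end{equation}
and there are infinitely many magnetized states.}

\medskip\noindent\textbf{Theorem 2.} \textit{In the full limit the following hold almost surely.}

(a) \textit{If only finitely many $\lambda_k$ are nonzero, then any two states satisfy $\alpha(\sigma_e)=\gamma(\sigma_e)$ on every bond on which both are magnetized.}

(b) \textit{If the states that are magnetized on every bond do not all have the same values $\alpha(\sigma_e)$, then \eqref{eq:main} holds.}
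\medskip

Theorem 1 gives the count suggested in~\cite{Sinova}, for magnetized states observed in windows: both numbers are $0$, $1$ or $\infty$ together.

Theorem 2 sharpens the interpretation of~\cite{HI}. In the sponge picture of Krzakala--Martin and Palassini--Young (KMPY)~\cite{KMPY}, states differ by walls of zero density, so their bond energies agree. This is the alternative left open by part (a). If the second eigenvalue seen in~\cite{HI} comes instead from space-filling walls, as in standard RSB, then every eigenvalue is extensive.

The eigenmodes themselves offer a test. On the event $\lambda_2(C)\ge\delta N$, let $u$ and $v$ be the two leading eigenvectors of $C$, with squared norm $N$, and set
\begin{equation}
\mathcal T=\frac1{dN}\sum_{xy}|u_xv_y-u_yv_x| ,
\end{equation}
where the sum runs over bonds. Put $\mathcal T=0$ off that event. This quantity is gauge invariant, and it is small when $v$ is a slowly modulated copy of $u$.

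\medskip\noindent\textbf{Corollary.} \textit{Along any sequence of sizes defining a window limit, $\limsup\E\mathcal T\le4\delta^{-1}\E\sqrt{\lambda_2}$. Hence, if $\E\mathcal T$ does not tend to zero, case} (iii) \textit{has positive probability.}

\medskip\noindent\textit{Proof.} We have $u_x=\langle\sigma_xg\rangle$ with $g=u\cdot\sigma/\lambda_1(C)$ and $\langle g^2\rangle\le1/\delta$, and likewise for $v$. Restrict both vectors to a box $\Lambda$ with $n$ sites. By the Cauchy--Schwarz inequality their norms are at most $\sqrt{n/\delta}$, and their parts orthogonal to the top eigenvector of $C_\Lambda$ have norm at most $\sqrt{\lambda_2(C_\Lambda)/\delta}$. The product of the two parallel parts cancels in $u_xv_y-u_yv_x$. The sum over bonds in $\Lambda$ is thus at most $4d\,\delta^{-1}\sqrt{n\lambda_2(C_\Lambda)}$. Average over the position of $\Lambda$, let $L\to\infty$, and then let $n\to\infty$. $\square$
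\medskip

We now explain the method. Inside expectations, states $\alpha,\gamma$ are drawn independently from $w$. \textit{Invariant} means unchanged by translations and by flips. A flip multiplies $\Gamma$ by a density bounded above and below, so it preserves $\mathcal S$. The states of $\Gamma^S$ are the $\alpha^S$, and we keep the label $\alpha$ for them. Their weights satisfy
\begin{equation}
\frac{dw^S}{dw}=\frac{Z_\alpha(S)}{Z_\Gamma(S)}\in[e^{-4\beta|S|},e^{4\beta|S|}] .
\label{eq:weights}
\end{equation}
For a single bond $e=xy$ define
\begin{equation}
r_\alpha(e)=Z_\alpha(\{e\})=\cosh2\beta-J_e\,\alpha(\sigma_e)\sinh2\beta ,
\end{equation}
so that $|\log r_\alpha|\le2\beta$. Let $\mathbf m_\alpha(e)$ be the column with entries $m_\alpha(x),m_\alpha(y)$. Since $\sigma_x\sigma_e=\sigma_y$,
\begin{equation}
r_\alpha(e)\,\mathbf m_{\alpha^e}(e)=T_e\,\mathbf m_\alpha(e),
\label{eq:two}
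\end{equation}
where $T_e$ has diagonal entries $\cosh2\beta$, off-diagonal entries $-J_e\sinh2\beta$, and determinant one.

The first lemma shows that states have enough compactness and clustering.

\medskip\noindent\textbf{Lemma 1.} \textit{Let $f_x=\Gamma(\sigma_{x+A}|\mathcal S)$, an element of $\mathcal H=L^2(\mathcal S,\Gamma)$. Almost surely:}

(a) \textit{$\overline{\|(1-P)f_x\|^2}=\Tr(1-P)q_A$ for every finite-rank projection $P$ in $\mathcal H$;}

(b) \textit{$\overline{\|\Gamma^S(\sigma_{x+A}|\mathcal S)-f_x\|^2}=0$ for every finite $S$.}

\medskip\noindent\textit{Proof.} By the definition of $q_A$, $\overline{\|Pf_x\|^2}=\Tr Pq_A$. Let $P_n$ project on the polynomials of degree at most $n$ in the eigenfunctions of $q_B$, $B\subset\Lambda_n$, with eigenvalue above $1/n$. These eigenfunctions are bounded and, over all $n$, generate $\mathcal S$, so $P_n\uparrow1$. The $P_n$ are translation covariant, which gives $\E\|P_nf_0\|^2=\E\Tr P_nq_A$, and hence $\E\|f_0\|^2=\E\Tr q_A$. On the other hand $\overline{\|f_x\|^2}\ge\Tr P_nq_A$ for every $n$. Thus $\overline{\|f_x\|^2}=\Tr q_A$ almost surely, and (a) follows.

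Let $d_x$ be the difference in (b). Apply (a) to $X$ and to $X^S$, whose norms are equivalent. It follows that $d_x$ is, in mean square over $x$, arbitrarily close to a finite-dimensional subspace of $\mathcal H$. It therefore suffices to show that $\overline{(h,d_x)^2}=0$ for each $h\in\mathcal H$. Now $(h,d_x)=\Gamma(h'\sigma_{x+A})$ with $h'=h\,(u_S/Z_\alpha(S)-1)$. The function $h'$ is orthogonal to $\mathcal H$, which contains the range of $q_A$. So the average equals $(h',q_Ah')=0$. $\square$
\medskip

We record three consequences. First, by (b), spatial averages of continuous local functions of $J,\alpha,\gamma$ are invariant. This applies to
\begin{equation}
\kappa_\alpha=\overline{\log r_\alpha(e)},\qquad \Delta(\alpha,\gamma)=\overline{|\log r_\alpha(e)-\log r_\gamma(e)|}.
\end{equation}

Second, let $\phi_j$ be the normalized eigenfunctions of $q$ and put $a_\alpha=(\sqrt{\lambda_j}\,\phi_j(\alpha))_j\in\ell^2$. Then $q=a_\alpha\cdot a_\gamma$, as in the Dovbysh--Sudakov representation~\cite{DS}. Applying (a) to the spectral projections of $q$ gives
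\begin{equation}
\overline{m_\alpha^2}=|a_\alpha|^2\le1,\qquad \overline{(m_\alpha-m_\gamma)^2}=|a_\alpha-a_\gamma|^2 .
\end{equation}
The operator $Q=\int a_\alpha\otimes a_\alpha\,dw$ has eigenvalues $\lambda_j$. The same vectors serve for $X^S$, with $w$ replaced by $w^S$.

Third, a magnetized state $\gamma$ has $|m_\gamma|$ bounded below on a set of sites of positive density. By (b) and a diagonal argument, there are sites $z_n$ and a number $m\neq0$ such that
\begin{equation}
m_{\gamma^S}(z_n)\to m\quad\text{for every finite }S .
\label{eq:cluster}
\end{equation}

Next we show that magnetizations determine the state. Equation \eqref{eq:two} determines $r_\alpha(e)$ only on magnetized bonds, and with discrete couplings exact zeros cannot be dismissed as nongeneric. We handle them using the loops of the lattice. For a function $Y$ of the couplings, define
\begin{equation}
O_eY(J')=J'_e\,\frac{Y(J')\cosh2\beta-Y(J'^e)}{\sinh2\beta}.
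\end{equation}
These operators commute, and $O_e$ multiplies $e^{\beta J'_e\sigma_e}$ by $\sigma_e$.

\medskip\noindent\textbf{Lemma 2.} \textit{Let $Z>0$ be a function of the four couplings of a plaquette, with $Z(J^e)\le e^{2\beta}Z(J)$ for all $J$ and $e$. If both $Z$ and $Z1_A$ solve $O_1O_2O_3O_4Y=Y$, then $A$ is empty or contains all sixteen configurations.}

\medskip\noindent\textit{Proof.} Let $t=\tanh\beta$. The functions $\prod_e(1+tJ_e\eta_e)$, $\eta\in\{\pm1\}^4$, form a basis on which $O_e$ acts as $\eta_e$. A solution is therefore a combination, with coefficients $b_\eta$, of those with $\prod_e\eta_e=1$. Put $h=(1-t^4)\sum b_\eta$ and $\mathbf y=t(1-t^2)\sum b_\eta\eta$. Denote by $\mathsf F$ and $\mathsf U$ the frustrated ($\prod J_e=-1$) and unfrustrated configurations. Expanding the products gives
\begin{align}
&Y(J)=h+J\cdot\mathbf y \qquad (J\in\mathsf F),\label{eq:p1}\\
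&Y(J)-Y(-J)=2\cosh2\beta\;J\cdot\mathbf y \qquad (J\in\mathsf U),\label{eq:p2}\\
&\textstyle\sum_{J\in\mathsf U}Y(J)=8h\,(1+t^4)/(1-t^4).\label{eq:p3}
\end{align}
In particular, a nonzero solution $Y\ge0$ has $h>0$, and by \eqref{eq:p1} its support meets every pair $\pm J$ in $\mathsf F$.

Suppose that $A$ and its complement are both nonempty. Both carry such solutions, so $A$ contains exactly one member of each pair in $\mathsf F$. For $Y=Z1_A$ this means $J\cdot\mathbf y=\pm h$ on $\mathsf F$. The set $\mathsf F$ consists of four mutually orthogonal pairs, so there are sixteen possible vectors $\mathbf y/h$. They are the eight signed coordinate vectors and the eight vectors $J^*/2$ with $J^*\in\mathsf U$.

In the first case, four members of $\mathsf U$ have $J\cdot\mathbf y=h$. By \eqref{eq:p2} the sum in \eqref{eq:p3} is then at least $8h\cosh2\beta=8h(1+t^2)^2/(1-t^4)$, which is too large.

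In the second case, \eqref{eq:p2} gives $Z(J^*)\ge4h\cosh2\beta$, while \eqref{eq:p1} gives $Z=2h$ at each neighbor of $J^*$. The ratio is at least $2\cosh2\beta>e^{2\beta}$, again a contradiction. $\square$

\medskip\noindent\textbf{Lemma 3.} \textit{On $\Z^d$, let $\gamma$ satisfy \eqref{eq:cluster}. If a probability measure $\alpha$ has $m_{\alpha^S}=m_{\gamma^S}$ for every finite $S$, then $\alpha=\gamma$.}

\medskip\noindent\textit{Proof.} Regard $Z_\gamma$, $\rho=Z_\alpha/Z_\gamma$ and $M_x=\gamma(\sigma_xu_S)$ as functions of $J'=J^S$. For $e=xy$ we have $O_eM_x=M_y$. By \eqref{eq:two}, either $\rho(J')=\rho(J'^e)$, or $M_x$ and $M_y$ vanish at both $J'$ and $J'^e$. In either case, for every level set $A$ of $\rho$,
\begin{equation}
O_e(1_AM_x)=1_AM_y .
\end{equation}
Going around a plaquette shows that $1_AM_x$ solves $O_1O_2O_3O_4Y=Y$ when $x$ is a corner. The operators commute, so transport along a path shows the same for $1_AM_z$ at every site $z$.

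By \eqref{eq:cluster}, $M_{z_n}\to mZ_\gamma$ pointwise. Hence $1_AZ_\gamma$ is a solution, as is $Z_\gamma$ itself. Lemma 2 shows that $\rho$ does not depend on the couplings of any plaquette. Every bond lies in a plaquette, so $\rho\equiv1$. Thus $\alpha$ and $\gamma$ have the same $Z$ and the same $M_x$. Applying the $O_e$ along paths and evaluating at $J'=J$ shows that all their spin moments agree. $\square$
\medskip

Local changes of couplings were used in a similar spirit in~\cite{NS24}, to pass from two-spin to higher correlations.

We need a stable form of Lemma 3. Define
\begin{equation}
\omega_\gamma(\delta)=\operatorname*{ess\,sup}\{\Delta(\alpha,\gamma):|a_\alpha-a_\gamma|\le\delta\},
\end{equation}
where the essential supremum is over $\alpha$ with respect to $w$. This function is invariant. Call $\gamma$ \textit{rigid} if $\omega_\gamma(\delta)\to0$ as $\delta\to0$.

\medskip\noindent\textbf{Lemma 4.} \textit{In the window limit, magnetized states are rigid. In the full limit, states magnetized on every bond are rigid.}

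\medskip\noindent\textit{Proof.} List as $(S_j,x_j)$, $j\ge1$, all pairs consisting of a finite set of bonds and a site. Put
\begin{equation}
\mathcal D(\alpha,\gamma)=\sum_j2^{-j}e^{-8\beta|S_j|}\big[m_{\alpha^{S_j}}(x_j)-m_{\gamma^{S_j}}(x_j)\big]^2 .
\end{equation}
Let $\mathcal A$ be an invariant event depending on $X,\alpha,\gamma$. Flip invariance, together with \eqref{eq:weights} for each of the two states, gives $\E[1_{\mathcal A}\overline{\mathcal D}]\le\E[1_{\mathcal A}|a_\alpha-a_\gamma|^2]$. Both $\overline{\mathcal D}$ and $|a_\alpha-a_\gamma|$ are invariant, so almost surely
\begin{equation}
\overline{\mathcal D}\le|a_\alpha-a_\gamma|^2 .
\label{eq:D}
\end{equation}

Let $\psi_\theta(\gamma)$ be the supremum of $|\log r_\alpha(e)-\log r_\gamma(e)|$ over the bonds of the unit cell and over \textit{all} probability measures $\alpha$ with $\mathcal D(\alpha,\gamma)\le\theta$. These measures form a compact set, on which $\mathcal D$ and $r$ are continuous. For the states in the lemma we therefore have $\psi_\theta\downarrow0$ as $\theta\downarrow0$. This follows from Lemma 3 in the window limit and from \eqref{eq:two} in the full limit. By dominated convergence, $\overline{\psi_\theta}\downarrow0$ as well.

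Finally, $|\log r_\alpha-\log r_\gamma|\le\psi_\theta+4\beta\mathcal D/\theta$. With \eqref{eq:D} this gives $\omega_\gamma(\delta)\le\overline{\psi_\theta}+4\beta\delta^2/\theta$. Let $\delta\to0$ and then $\theta\to0$. $\square$
\medskip

For an invariant set $B$ of states, let $\langle\cdot\rangle_B$ be the average under $w$ conditioned on $B$. Flipping $e$ replaces $\langle r(e)\rangle_B$ by its inverse. Therefore
\begin{equation}
\E\big[\chi\log\langle r(e)\rangle_B\big]=0
\label{eq:anti}
\end{equation}
for every bounded $\chi$ that is unchanged by this flip and vanishes when $w(B)=0$.

We can now give the counting argument. When rigid states differ, some of them lose weight exponentially under repeated flips. Flip invariance requires others to replace them, and a subspace of low dimension contains too few candidates.

\medskip\noindent\textbf{Proposition.} \textit{In either limit, almost surely, \eqref{eq:main} holds or all rigid states have the same $r_\alpha(e)$ on every bond.}

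\medskip\noindent\textit{Proof.} Let $\mathcal R$ be the set of rigid states. Let $\mathcal A$ be the invariant event that $w(\mathcal R)>0$ and $\kappa\ge0$ on $\mathcal R$. Average \eqref{eq:anti} over a unit cell and use Jensen's inequality:
\begin{equation}
0=\E[1_{\mathcal A}\log\langle r\rangle_{\mathcal R}]\ge\E[1_{\mathcal A}\langle\kappa\rangle_{\mathcal R}]\ge0 .
\label{eq:jensen}
\end{equation}
Equality holds, so on $\mathcal A$ each $r_\alpha(e)$ is constant on $\mathcal R$. It remains to prove \eqref{eq:main} when the rigid states with $\kappa<0$ have positive weight.

Fix rationals $\eta,\delta,p\in(0,1)$ and an integer $k_0$. Put $\epsilon=\eta e^{-4\beta}/4$ and
\begin{align}
U&=\{\alpha:\kappa_\alpha\le-\eta,\ \omega_\alpha(2\delta)\le\epsilon\},\\
\mathcal B&=\Big\{w(U)\ge p,\ \sum_{j>k_0}\lambda_j\le p\delta^2/16\Big\}.
\end{align}
Countably many events $\mathcal B$ cover the remaining case. Let $n=2Kk$ with $K$ a fixed integer, and let $\mathcal E_k=\mathcal B\cap\{\lambda_{k+1}\le e^{-5\beta n}\}$. We claim that, for large $k$,
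\begin{equation}
\tfrac12\PP(\mathcal E_k)^2\le(5/\delta)^ke^{-\eta^2n/(32\beta^2)}+(4/p)\,e^{-\eta n/4}.
\label{eq:claim}
\end{equation}
For $K$ large this makes $\PP(\mathcal E_k)$ summable. By the Borel--Cantelli lemma, on $\mathcal B$ we then have $\lambda_{k+1}>e^{-10\beta Kk}$ for all large $k$. The $\lambda_k$ are nonincreasing, so \eqref{eq:main} follows.

To prove \eqref{eq:claim}, flip $n$ independent uniform bonds $e_1,\dots,e_n$ of $\Lambda_R$, and call the flipped set $S$. We let $R\to\infty$ with $n$ fixed, so repeated bonds are negligible.

The pair $(X,X^S)$ has the law of two conditionally independent evolutions, of $n/2$ flips each, from a common sample. Both members therefore lie in $\mathcal E_k$ with probability at least $\PP(\mathcal E_k)^2$. Exchanging them inverts $Z_\Gamma(S)$. So with probability at least $\PP(\mathcal E_k)^2/2$,
\begin{equation}
X\in\mathcal E_k,\qquad X^S\in\mathcal E_k,\qquad Z_\Gamma(S)\ge1 .
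\label{eq:event}
\end{equation}

Let $\Pi$ project on the first $k$ eigenvectors of $Q$, and put
\begin{equation}
U_0=\{\alpha\in U:|(1-\Pi)a_\alpha|\le\delta/2\}.
\end{equation}
This set does not depend on $S$. By \eqref{eq:weights}, the operator $Q^S$ of $X^S$ is at most $e^{4\beta n}Q$. The $j$th eigenvalue of $(1-\Pi)Q^S(1-\Pi)$ is thus at most $e^{4\beta n}\lambda_{k+1}$, and it is also at most the $j$th eigenvalue of $Q^S$. On the event \eqref{eq:event}, the trace of this operator is at most
\begin{equation}
k_0e^{-\beta n}+p\delta^2/16\le p\delta^2/8
\end{equation}
for large $k$. Since $w^S(U)\ge p$, Markov's inequality gives $w^S(U_0)\ge p/2$. As $Z_\Gamma(S)\ge1$, we conclude that $\int_{U_0}Z_\alpha(S)\,dw\ge p/2$.

Next, $Z_\alpha(S)-\prod_ir_\alpha(e_i)\to0$ in mean as $R\to\infty$. To see this, write $Z_\alpha(S)$ as a product over successive flips and remove the earlier flips from each factor one at a time. By flip invariance and \eqref{eq:weights}, each error is at most a constant, depending on $n$ and $\beta$, times $\E|r_{\alpha^f}(e)-r_\alpha(e)|$. Here $e$ and $f$ are independent uniform bonds of $\Lambda_R$, and this expectation tends to zero by Lemma 1(b). Hence
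\begin{equation}
\liminf_{R\to\infty}\PP\Big(\int_{U_0}\prod_ir_\alpha(e_i)\,dw\ge\frac p4\Big)\ge\tfrac12\PP(\mathcal E_k)^2 .
\label{eq:lower}
\end{equation}

We now bound the same probability from above. Cover the unit ball in the range of $\Pi$ by at most $(5/\delta)^k$ balls of radius $\delta/2$. This divides $U_0$ into cells $U_j$ in which the vectors $a_\alpha$ are within $2\delta$ of each other. In each cell of positive weight, draw a state $\gamma_j$ from $w$, independently of $S$. Then $\kappa_{\gamma_j}\le-\eta$, and $\Delta(\alpha,\gamma_j)\le\epsilon$ for $\alpha\in U_j$.

By Hoeffding's inequality, all the products $\prod_ir_{\gamma_j}(e_i)$ are at most $e^{-\eta n/2}$, except with limiting probability at most the first term of \eqref{eq:claim}. Off this exceptional event, the integral in \eqref{eq:lower} is at most $e^{-\eta n/2}W$, where
\begin{equation}
W=\sum_j\int_{U_j}\prod_i\frac{r_\alpha(e_i)}{r_{\gamma_j}(e_i)}\,dw .
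\end{equation}
The $e_i$ are independent, and $e^s\le1+e^{4\beta}|s|$ for $|s|\le4\beta$. It follows that $\limsup_R\E W\le(1+e^{4\beta}\epsilon)^n\le e^{\eta n/4}$. Markov's inequality for $W$ yields the second term of \eqref{eq:claim}. $\square$

\medskip\noindent\textit{Proof of Theorem 1.} If \eqref{eq:main} holds, the $a_\alpha$ span an infinite-dimensional space, and we are in case (iii). Otherwise \eqref{eq:main} also fails for every $X^S$, by \eqref{eq:weights}. Apply the Proposition and Lemma 4 to all the $X^S$. The magnetized states then share every $r_{\alpha^S}(e)$, hence every $Z_\alpha(S)$, and hence all even spin moments.

Consequently
\begin{equation}
(a_\alpha\cdot a_\gamma)^2=\lim_{\Lambda}|\Lambda|^{-2}\sum_{x,z\in\Lambda}\alpha(\sigma_x\sigma_z)\,\gamma(\sigma_x\sigma_z)
\end{equation}
has one value for almost all magnetized pairs. By continuity it has that value for all pairs of vectors in the support of their distribution, including equal ones. Equality in the Cauchy--Schwarz inequality gives $a_\alpha=\pm a_0$, so $\lambda_2=0$. Magnetized states with the same vector coincide, by \eqref{eq:D} and Lemma 3, and global spin reversal exchanges the two signs. This is case (ii), or case (i) if no state is magnetized. $\square$

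\medskip\noindent\textit{Proof of Theorem 2.} Part (b) follows from the Proposition and Lemma 4.

For (a), condition on the invariant event that $q$ has rank $k$, $1\le k<\infty$. The vectors $a_\alpha\in\mathbb R^k$ are determined by $q$ up to an orthogonal transformation. Choose that transformation from Haar measure, and keep the vectors fixed under translations and flips. The enlarged law is still invariant, and any condition on $a_\alpha$ now defines an invariant set of states.

By Lemma 1(a) and stationarity, $m_\alpha(x)$ is a linear function of $a_\alpha$. Thus $\mathbf m_\alpha(e)=V_ea_\alpha$ and $\mathbf m_{\alpha^e}(e)=V'_ea_\alpha$ for some $2\times k$ matrices. Flipping $e$ exchanges $V_e$ and $V'_e$. By Lemma 1(b), flipping a fixed bond changes these matrices by amounts that tend to zero in density as $e$ varies.

Fix rational $b_1,b_2\in\mathbb R^k$ and rational $\eta>0$. Let $g$ be a continuous function with values in $[0,1]$ that is positive exactly when $\|V\|<1/\eta$ and $|Vb_1|,|Vb_2|>\eta$. Put $\chi_e=g(V_e)g(V'_e)$. Then $\kappa^\chi_\alpha=\overline{\chi_e\log r_\alpha(e)}$ is invariant. Let $U$ be the set of states whose vector lies within $\eta^2/2$ of $b_1$ or $b_2$. When $\chi_e>0$, equation \eqref{eq:two} gives
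\begin{equation}
r_\alpha(e)=|T_eV_ea_\alpha|\,/\,|V'_ea_\alpha|\qquad(\alpha\in U).
\end{equation}
On each of the two balls, $\log r_\alpha(e)$ is therefore Lipschitz in $a_\alpha$, with a nonrandom constant $\ell$.

Let $B$ be the set of states whose vector lies in a fixed subset, of diameter at most $\delta$, of one ball. When $\chi_e>0$ we have $\log\langle r(e)\rangle_B\le\langle\log r(e)\rangle_B+\ell\delta$. Let $\mathcal A$ be the event that $w(B)>0$ and $\kappa^\chi<-\ell\delta$ on $B$. Equation \eqref{eq:anti} with weight $1_{\mathcal A}\chi_e$ gives
\begin{equation}
0\le\E\big[1_{\mathcal A}\big(\langle\kappa^\chi\rangle_B+\ell\delta\big)\big],
\end{equation}
so $\PP(\mathcal A)=0$. Since $\kappa^\chi$ varies by at most $\ell\delta$ on $B$, it is at least $-2\ell\delta$ there. Covering the balls and letting $\delta\to0$, we obtain $\kappa^\chi\ge0$ on $U$.

The argument of \eqref{eq:jensen}, with $U$ in place of $\mathcal R$ and with weight $\chi_e$, now shows that $r_\alpha(e)$ is constant on $U$ whenever $\chi_e>0$. If $\alpha$ and $\gamma$ are both magnetized on $e$, then by \eqref{eq:two} some rational choice of $b_1,b_2,\eta$ has $\alpha,\gamma\in U$ and $\chi_e>0$. There are countably many choices, so (a) follows. $\square$
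\medskip

In summary, large windows of the $\pm J$ EA model have no extensive eigenvalue, exactly one, or infinitely many, and in the last case the eigenvalues decay at most exponentially in their rank. For the whole system, a finite number larger than one is possible only if the states agree in bond energy wherever both are magnetized. We have not excluded that KMPY alternative, and we do not claim that the exponential rate is optimal. Deciding which case occurs in four dimensions remains open, and the quantity $\mathcal T$ lets simulations examine it using only the two leading eigenmodes.

\end{document}
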